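\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\title[Analytic Levi decomposition by majorants]
{Analytic Levi decomposition of Poisson structures and Lie algebroids by majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zung's Levi decomposition theorems for analytic Poisson
structures and Lie algebroids. A direct majorant estimate replaces the fast
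convergence method.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pi$ be an analytic Poisson structure near the origin of $\bbK^n$, $\bbK=\bbR$
or $\bbC$, with $\Pi(0)=0$. Its linear part makes the linear functions on $\bbK^n$
into a Lie algebra $\fL$, which we write as $\fL=\fg\ltimes\fr$ with $\fg$
semi-simple and $\fr$ the radical. The problem of Levi decomposition, which grew out
of Weinstein's work on linearization \cite{Weinstein-local,Weinstein-algebroid}, is
to lift $\fg$ to a Lie algebra of analytic functions under the bracket of $\Pi$
itself. Zung \cite{Zung-Levi} solved it as follows. Throughout, $O(l)$ stands for a
power series with no terms of degree less than $l$.

\begin{thm}[Zung]
\label{thm:Poisson}
With $\Pi$ and $\fL=\fg\ltimes\fr$ as above, choose bases $x_1,\dots,x_m$ of $\fg$
and $y_1,\dots,y_{n-m}$ of $\fr$, and write $[x_i,x_j]=\sum c_{ij}^kx_k$,
$[x_i,y_j]=\sum a_{ij}^ky_k$, $[y_i,y_j]=\sum b_{ij}^ky_k$. There are analytic
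coordinates $x_i^\infty=x_i+O(2)$, $y_j^\infty=y_j+O(2)$ near $0$ in which the
bracket of $\Pi$ reads
\begin{equation}
\label{eqn:normal}
\begin{aligned}
\{x_i^\infty,x_j^\infty\}&=\textstyle\sum_k c_{ij}^kx_k^\infty,\\
\{x_i^\infty,y_j^\infty\}&=\textstyle\sum_k a_{ij}^ky_k^\infty,\\
\{y_i^\infty,y_j^\infty\}&=\textstyle\sum_k b_{ij}^ky_k^\infty+O(2).
\end{aligned}
\end{equation}
\end{thm}

{\it Remarks.}

1. The case $\fr=0$ is Conn's analytic linearization theorem \cite{Conn}. The formal
version is due to Wade \cite{Wade}, and a smooth version to Monnier and Zung
\cite{MoZu}.

2. The proof in \cite{Zung-Levi} (see also \cite{DuZu}) extends that of Conn. It is a
Newton iteration, in which the order of the error doubles at each step and infinitely
many changes of coordinates are controlled on a chain of shrinking balls. We know of
no other proof for general $\fr$.

3. Geometric approaches exist for $\fr=0$; see the survey \cite{FeMo}. Zung
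\cite{Zung-geometric} sketched one in the analytic case, using period integrals,
Artin's approximation theorem and Moser's path method. Crainic and Fernandes
\cite{CrFe} proved the smooth theorem for compact $\fg$ by integrating the cotangent
Lie algebroid to a groupoid.
\medskip

There is a parallel statement for Lie algebroids. Let $A$ be an analytic Lie
algebroid over $(\bbK^n,0)$, with bracket $[\,,]_A$ and anchor $\#$, and suppose that
$\#$ is zero on the fiber $A_0$ over the origin. Then $A_0$ is a Lie algebra, which we
again call $\fL$.

\begin{thm}[Zung]
\label{thm:algebroid}
Let $A$ be as above, of rank $N$, and let $\fL=\fg\ltimes\fr$ be a Levi decomposition,
with $\dim\fg=m$. There are analytic coordinates $x_1^\infty,\dots,x_n^\infty$
centered at $0$ and a basis of analytic sections
$s_1^\infty,\dots,s_m^\infty,v_1^\infty,\dots,v_{N-m}^\infty$ of $A$ such that
$$
[s_i^\infty,s_j^\infty]_A=\sum_k c_{ij}^ks_k^\infty,\quad
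[s_i^\infty,v_j^\infty]_A=\sum_k a_{ij}^kv_k^\infty,\quad
\#s_i^\infty=\sum_{j,k}b_{ij}^kx_k^\infty\frac{\partial}{\partial x_j^\infty},
$$
where the $c_{ij}^k$ are structural constants of $\fg$, and the $a_{ij}^k$, $b_{ij}^k$
are constants.
\end{thm}

Our proof of both theorems rests on a choice of unknowns. The equations
$\{f_i,f_j\}=\sum c_{ij}^kf_k$ for a Levi factor are nonlinear in the derivatives of
the $f_i$. The resulting loss of derivatives is the reason for Newton's method. We
look instead for a morphism into $A$ from the Lie algebroid of the \emph{linear}
action of $\fg$ on $\bbK^n$. The equations for such a morphism are semilinear:
derivatives of the unknowns occur only in a fixed Chevalley--Eilenberg differential.
They can therefore be solved one degree at a time, and the solution can be bounded on
a single ball, with no estimate on derivatives at all (Section
\ref{section:convergence}). For $A=T^*\bbK^n$ this gives a Levi factor made of
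1-forms, and one use of Moser's method turns these into functions.
\medskip

{\it Remarks.}

1. What we believe to be new is the use of these equations for the Levi problem. The
tools are known. For $A=T^*\bbK^n$ the morphism equations are those of the Poisson
sigma model \cite{BKS}. Solving a Maurer--Cartan equation by power series, with a
Bianchi identity for the obstructions and a majorant for convergence, is the scheme of
Kodaira, Nirenberg and Spencer \cite{KNS}. Lemma \ref{lemma:Whitehead} is essentially
Conn's estimate \cite{Conn}, also used in \cite{Zung-Levi}. Our norm on polynomials is
that of Bombieri \cite{BBEM}, applied to normal forms for instance in \cite{LoSt}.
Section \ref{section:Poisson} uses the gauge transformations of \cite{SeWe} and Moser's
method for them \cite{AlMe}; a related step ends the sketch \cite{Zung-geometric}.

2. We prove what we need from these sources. From the theory of semi-simple Lie
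algebras we assume only Weyl's unitary trick and Whitehead's lemmas, which say that
$H^1(\fg,M)=H^2(\fg,M)=0$ for every finite-dimensional module $M$.
\medskip

Sections \ref{section:formal}--\ref{section:convergence} construct an analytic Levi
factor for a Lie algebroid. Theorems \ref{thm:Poisson} and \ref{thm:algebroid} are
deduced from it in Sections \ref{section:Poisson} and \ref{section:algebroid}.

\section{A formal Levi factor}
\label{section:formal}

Put $V=\bbK^n$, and let $\cP_l$ be the space of homogeneous polynomials of degree $l$
on $V$. For a power series $f$ we write $f^{(l)}$ for its part of degree $l$, and
$f^{\le l}$, $f^{<l}$ for its truncations.

Let $A$ be as in Theorem \ref{thm:algebroid}. Trivialize it, so that its sections are
maps from $V$ to $\fL$. For constant sections $p,q\in\fL$ write $\#p=\rho(x)p$ and
$[p,q]_A=\kappa(x)(p,q)$. Then $\rho$ and $\kappa$ are analytic, $\rho(0)=0$, and
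$\kappa(0)$ is the bracket $[\,,]$ of $\fL$. For arbitrary sections the Leibniz rule
gives
\begin{equation}
\label{eqn:bracket}
[s,t]_A=\kappa(s,t)+(\#s)\,t-(\#t)\,s,
\end{equation}
where vector fields differentiate componentwise. Let $\partial_v$ be the derivative in
the direction $v\in V$. The relation $[\#p,\#q]=\#[p,q]_A$ and the Jacobi identity
become the pointwise identities
\begin{gather}
\label{eqn:axiom1}
(\partial_{\rho p}\rho)q-(\partial_{\rho q}\rho)p=\rho\,\kappa(p,q),\\
\label{eqn:axiom2}
\cyc\Big((\partial_{\rho p_1}\kappa)(p_2,p_3)+\kappa\big(p_1,\kappa(p_2,p_3)\big)\Big)=0 .
\end{gather}

For $\xi\in\fg$ let $X_\xi$ be the linear vector field $x\mapsto\rho^{(1)}(x)\xi$. The
linear part of (\ref{eqn:axiom1}) says that $[X_\xi,X_\eta]=X_{[\xi,\eta]}$. So $\fg$
acts on each $\cP_l$ by the $X_\xi$, and on $V$ by $\xi\cdot v=-\rho^{(1)}(v)\xi$. It
acts on $\fL$ by the bracket. If $W$ is a finite-dimensional $\fg$-module, then $\fg$
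acts on $W$-valued power series by $f\mapsto X_\xi f+\xi\cdot f$, preserving each
$\cP_l\otimes W$. We denote by $\delta$ the Chevalley--Eilenberg differential of this
action, and by $\delta_0$ that of the action $f\mapsto X_\xi f$. Arguments of cochains
are written as subscripts. Thus, on cochains of degree $0$, $1$ and $2$,
\begin{gather*}
(\delta_0f)_\xi=X_\xi f,\qquad
(\delta_0f)_{\xi,\eta}=X_\xi f_\eta-X_\eta f_\xi-f_{[\xi,\eta]},\\
(\delta_0f)_{\xi,\eta,\zeta}=\cyc\big(X_\xi f_{\eta,\zeta}-f_{[\xi,\eta],\zeta}\big).
\end{gather*}

Our unknowns are a $V$-valued series $\phi$ and $\fL$-valued series $\sigma_\xi$,
linear in $\xi\in\fg$, of the form
$$
\phi=x+u,\quad u=O(2),\qquad\qquad \sigma_\xi=\xi+w_\xi,\quad w=O(1).
$$
The equations to be solved are $E=0$ and $F=0$, where
\begin{equation}
\label{eqn:EF}
E_\xi=X_\xi\phi-\rho(\phi)\sigma_\xi,\qquad
F_{\xi,\eta}=(\delta_0\sigma)_{\xi,\eta}+\kappa(\phi)(\sigma_\xi,\sigma_\eta).
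\end{equation}
Substituting for $\phi$ and $\sigma$, we find
\begin{equation}
\label{eqn:semilinear}
E=\delta u-P(u,w),\qquad F=\delta w-Q(u,w),
\end{equation}
with
\begin{equation}
\label{eqn:PQ}
\begin{aligned}
P_\xi&=(\rho-\rho^{(1)})(\phi)\,\xi+\rho(\phi)\,w_\xi,\\
Q_{\xi,\eta}&=-[w_\xi,w_\eta]-(\kappa-\kappa^{(0)})(\phi)(\xi+w_\xi,\eta+w_\eta).
\end{aligned}
\end{equation}
Neither $P$ nor $Q$ contains a derivative of $u$ or $w$. Moreover $P=O(2)$, $Q=O(1)$,
and
\begin{equation}
\label{eqn:triangular}
P(u,w)^{(l)}=P(u^{<l},w^{<l})^{(l)},\qquad
Q(u,w)^{(l)}=Q(u^{\le l},w^{<l})^{(l)}.
\end{equation}

\begin{lemma}
\label{lemma:Bianchi}
Suppose that $E=O(l)$ and $F=O(l)$. Then $\delta E^{(l)}=0$. If in addition
$E^{(l)}=0$, then $\delta F^{(l)}=0$.
\end{lemma}

\begin{proof}
Here $\rho$, $\kappa$ and their derivatives are evaluated at $\phi$. Since
$\delta_0^2=0$, the chain rule gives
\begin{align*}
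(\delta_0E)_{\xi,\eta}&=-(\partial_{X_\xi\phi}\rho)\sigma_\eta
+(\partial_{X_\eta\phi}\rho)\sigma_\xi-\rho\,(\delta_0\sigma)_{\xi,\eta},\\
(\delta_0F)_{\xi,\eta,\zeta}&=\cyc\Big((\partial_{X_\xi\phi}\kappa)(\sigma_\eta,\sigma_\zeta)
-\kappa\big(\sigma_\xi,(\delta_0\sigma)_{\eta,\zeta}\big)\Big).
\end{align*}
Insert $X_\xi\phi=E_\xi+\rho\sigma_\xi$ and
$(\delta_0\sigma)_{\xi,\eta}=F_{\xi,\eta}-\kappa(\sigma_\xi,\sigma_\eta)$. The terms
containing neither $E$ nor $F$ cancel, by (\ref{eqn:axiom1}) and (\ref{eqn:axiom2}).
What remains is
\begin{align*}
(\delta_0E)_{\xi,\eta}&=-(\partial_{E_\xi}\rho)\sigma_\eta
+(\partial_{E_\eta}\rho)\sigma_\xi-\rho F_{\xi,\eta},\\
(\delta_0F)_{\xi,\eta,\zeta}&=\cyc\Big((\partial_{E_\xi}\kappa)(\sigma_\eta,\sigma_\zeta)
-\kappa(\sigma_\xi,F_{\eta,\zeta})\Big).
\end{align*}
As $\rho(\phi)=O(1)$, the first right-hand side equals
$\eta\cdot E^{(l)}_\xi-\xi\cdot E^{(l)}_\eta$ in degree $l$. This means that
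$\delta E^{(l)}=0$. If $E^{(l)}=0$, the second equals
$-\cyc[\xi,F^{(l)}_{\eta,\zeta}]$ in degree $l$, which means that $\delta F^{(l)}=0$.
\end{proof}

We now choose $u^{(1)},w^{(1)},u^{(2)},w^{(2)},\dots$, in this order, so that
\begin{equation}
\label{eqn:recursion}
\delta u^{(l)}=P(u^{<l},w^{<l})^{(l)},\qquad
\delta w^{(l)}=Q(u^{\le l},w^{<l})^{(l)}.
\end{equation}
Suppose that this has been done in degrees less than $l$. By (\ref{eqn:semilinear})
and (\ref{eqn:triangular}), the pair $(u^{<l},w^{<l})$ has $E=O(l)$, $F=O(l)$ and
$E^{(l)}=-P(u^{<l},w^{<l})^{(l)}$. By Lemma \ref{lemma:Bianchi} this is a 1-cocycle
with values in $\cP_l\otimes V$, so Whitehead's first lemma provides $u^{(l)}$. (For
$l=1$ the cocycle is zero and we take $u^{(1)}=0$.) The pair $(u^{\le l},w^{<l})$ then
has $E=O(l+1)$, $F=O(l)$ and $F^{(l)}=-Q(u^{\le l},w^{<l})^{(l)}$. By Lemma
\ref{lemma:Bianchi} this is a 2-cocycle with values in $\cP_l\otimes\fL$, so
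Whitehead's second lemma provides $w^{(l)}$.

Whichever primitives are chosen, the resulting formal series satisfy $E=F=0$.

\section{Bounds for primitives of cocycles}

When $\bbK=\bbR$, norms are taken after complexification. Let $\fk$ be a compact real
form of $\fg_\bbC$. By the unitary trick, each finite-dimensional $\fg$-module has an
\emph{invariant} Hermitian product, that is, one for which $\fk$ acts by skew-Hermitian
operators.

Fix such a product on $\cP_1$. Identifying $\cP_l$ with the symmetric tensors in
$\cP_1^{\otimes l}$, we obtain an invariant Hermitian norm $\|\cdot\|$ on each $\cP_l$.
For a homogeneous polynomial with vector or tensor values, or a cochain of such
polynomials, $\|\cdot\|$ will be the sum of the norms of the components in fixed bases.
For a power series $f$ and $r>0$, put
$$
\|f\|_r=\sum_{l\ge0}\|f^{(l)}\|\,r^l .
$$

\begin{lemma}
\label{lemma:norm}
{\rm (a)} For scalar series, $\|fg\|_r\le\|f\|_r\|g\|_r$.

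{\rm (b)} If $\|f\|_r<\infty$ for some $r$, then $f$ is analytic near $0$.

{\rm (c)} If $g=O(k)$ is analytic, there are $C,\varepsilon>0$ such that
$\|g(\phi)\|_r\le C\|\phi\|_r^k$ for all $r$ and all $V$-valued series $\phi=O(1)$ with
$\|\phi\|_r\le\varepsilon$. In particular, $\|g\|_r$ is at most a constant times $r^k$
for small $r$.
\end{lemma}

\begin{proof}
The product of two homogeneous polynomials is the symmetrization of their tensor
product, and symmetrization is an orthogonal projection. This gives (a). The
Cauchy--Schwarz inequality gives $|f^{(l)}(x)|\le\|f^{(l)}\|\,|x|^l$ for the dual norm
on $\bbC^n$, and (b) follows. If $g=\sum_\alpha g_\alpha x^\alpha$, then
$\|g(\phi)\|_r\le\sum_\alpha|g_\alpha|\,\|\phi\|_r^{|\alpha|}$ by (a), which proves (c).
\end{proof}

\begin{lemma}
\label{lemma:Whitehead}
For each finite-dimensional $\fg$-module $W$ there is a constant $D$, independent of
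$l$, such that every $1$-cocycle or $2$-cocycle $f$ with values in $\cP_l\otimes W$ has
a primitive $h$, defined over $\bbK$, with $\|h\|\le D\|f\|$.
\end{lemma}

\begin{proof}
Fix an invariant product on $W$, and let $|\cdot|$ be the resulting invariant Hermitian
norm on $M=\cP_l\otimes W$. It is equivalent to $\|\cdot\|$ with constants independent
of $l$, so we may use it instead. Let $e_1,\dots,e_m$ be a basis of $\sqrt{-1}\,\fk$,
orthonormal for the Killing form. The $e_i$ act on $M$ as Hermitian operators. The
Casimir operator $\Gamma=\sum e_i^2$ commutes with them, and
\begin{equation}
\label{eqn:Casimir}
\langle\Gamma v,v\rangle=\sum_i|e_iv|^2 .
\end{equation}
So $M$ is the orthogonal sum of the trivial submodule $M_0=\ker\Gamma$ and the
submodule $M_1=\Gamma M$. We treat these separately.

Since $H^1(\fg,\bbK)=H^2(\fg,\bbK)=0$, every 1-cocycle with values in $M_0$ is zero,
and a fixed linear map $\wedge^2\fg^*\to\fg^*$ sends each scalar 2-cocycle to a
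primitive. Its tensor product with the identity of $M_0$ has the required bound.

For a cocycle $f$ with values in $M_1$ we take the classical primitive
\begin{equation}
\label{eqn:primitive}
h=\sum_ie_i\Gamma^{-1}f_{e_i},\qquad\text{respectively}\qquad
h_\xi=\sum_ie_i\Gamma^{-1}f_{e_i,\xi}.
\end{equation}
(To check that $\delta h=f$, apply $e_i$ to the relation $(\delta f)_{e_i,\dots}=0$,
sum over $i$, and use $\sum_i([\xi,e_i]\otimes e_i+e_i\otimes[\xi,e_i])=0$.) It remains
to bound $e_i\Gamma^{-1}$ on $M_1$. Let $\lambda>0$ be an eigenvalue of $\Gamma$, and
let $\mu$ be the largest operator norm of the $e_i$ on its eigenspace. By
(\ref{eqn:Casimir}), $0<\mu\le\sqrt\lambda$. Each $e_i$ is a fixed linear combination
of the commutators $[e_j,e_k]$, so $\mu\le C\mu^2$ with $C$ independent of $M$. Hence
$\lambda\ge C^{-2}$. Using (\ref{eqn:Casimir}) again, we get for $v\in M_1$
$$
|e_i\Gamma^{-1}v|^2\le\langle v,\Gamma^{-1}v\rangle\le C^2|v|^2 .
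$$

Finally, $\sum e_i\otimes e_i$ is the inverse of the Killing form, so it lies in
$\fg\otimes\fg$. Thus $\Gamma$, the splitting of $M$ and the formulas
(\ref{eqn:primitive}) are all defined over $\bbK$.
\end{proof}

\section{Convergence}
\label{section:convergence}

\begin{prop}
\label{prop:main}
Let $A$ be as in Theorem \ref{thm:algebroid}. After an analytic change of coordinates
tangent to the identity, there are analytic sections $s_\xi$ of $A$, linear in
$\xi\in\fg$, such that
$$
s_\xi(0)=\xi,\qquad \#s_\xi=X_\xi,\qquad [s_\xi,s_\eta]_A=s_{[\xi,\eta]}.
$$
\end{prop}

\begin{proof}
Solve (\ref{eqn:recursion}) with the primitives of Lemma \ref{lemma:Whitehead}, and let
$D$ be a constant valid for both $W=V$ and $W=\fL$.

Consider any pair $(u,w)$ with $\|u\|_r\le r$ and $\|w\|_r\le\sqrt r$, where $r$ is
small. Then $\|\phi\|_r$ is at most a constant times $r$. By Lemma \ref{lemma:norm},
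the two terms of $P$ in (\ref{eqn:PQ}) are bounded by constant multiples of $r^2$ and
$r^{3/2}$, and both terms of $Q$ by constant multiples of $r$. So there are $C,r_0>0$
such that, for $r\le r_0$,
\begin{equation}
\label{eqn:majorant}
\|u\|_r\le r,\quad \|w\|_r\le\sqrt r\quad\Longrightarrow\quad
\|P(u,w)\|_r\le Cr^{3/2},\quad \|Q(u,w)\|_r\le Cr .
\end{equation}

Fix $r\le r_0$ with $CD\sqrt r\le1$, and return to our formal solution. Assume that
$\|u^{<l}\|_r\le r$ and $\|w^{<l}\|_r\le\sqrt r$, as is trivially the case for $l=1$.
Summing the bounds of Lemma \ref{lemma:Whitehead} over the degrees up to $l$, and using
(\ref{eqn:triangular}) and (\ref{eqn:majorant}), we get successively
\begin{align*}
\|u^{\le l}\|_r&\le D\,\|P(u^{<l},w^{<l})\|_r\le CDr^{3/2}\le r,\\
\|w^{\le l}\|_r&\le D\,\|Q(u^{\le l},w^{<l})\|_r\le CDr\le\sqrt r .
\end{align*}
By induction these bounds hold for all $l$. Hence $\phi$ and $\sigma$ are analytic.

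The map $\phi$ is a local diffeomorphism tangent to the identity. Put
$s_\xi=\sigma_\xi\circ\phi^{-1}$, so that $s_\xi(0)=\xi$. The equation $E=0$ says that
$\#s_\xi=\phi_*X_\xi$. Then (\ref{eqn:bracket}) and $F=0$ give
$$
[s_\xi,s_\eta]_A\circ\phi=\kappa(\phi)(\sigma_\xi,\sigma_\eta)
+X_\xi\sigma_\eta-X_\eta\sigma_\xi=s_{[\xi,\eta]}\circ\phi .
$$
The components of $\phi^{-1}$ are the required coordinates.
\end{proof}

\section{Poisson structures}
\label{section:Poisson}

We now prove Theorem \ref{thm:Poisson}. For a bivector field $\Pi$ and 1-forms
$\alpha,\gamma$, put
\begin{equation}
\label{eqn:Koszul}
\#\alpha=\Pi(\alpha,\cdot),\qquad
[\alpha,\gamma]_\Pi=\cL_{\#\alpha}\gamma-i_{\#\gamma}\,d\alpha .
\end{equation}
Then $\#df=\{f,\cdot\}$ and $[df,dg]_\Pi=d\{f,g\}$. Recall that $\Pi$ is Poisson if and
only if $\#[\alpha,\gamma]_\Pi=[\#\alpha,\#\gamma]$ for all $\alpha,\gamma$, and that
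(\ref{eqn:Koszul}) then makes $T^*V$ a Lie algebroid.

For the structure $\Pi$ of the theorem, the fiber of this algebroid over $0$ is the Lie
algebra $\fL$ of linear functions, and $X_\xi$ is the Hamiltonian vector field of $\xi$
for the linear part of $\Pi$. In particular $X_{x_i}y_j=\sum a_{ij}^ky_k$. By
Proposition \ref{prop:main}, after a change of coordinates tangent to the identity we
have analytic 1-forms $\alpha_\xi$ with
\begin{equation}
\label{eqn:forms}
\alpha_\xi=d\xi+O(1),\qquad \#\alpha_\xi=X_\xi,\qquad
[\alpha_\xi,\alpha_\eta]_\Pi=\alpha_{[\xi,\eta]}.
\end{equation}
If these forms were closed, their primitives would be the functions we want. We reduce
to that case in three steps.
\medskip

{\it Step 1: making the forms exact.} Applying $d$ to the last relation of
(\ref{eqn:forms}) gives
$d\alpha_{[\xi,\eta]}=\cL_{X_\xi}d\alpha_\eta-\cL_{X_\eta}d\alpha_\xi$. Let $H$ be the
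radial homotopy operator of the Poincar\'e lemma. It commutes with Lie derivatives along
linear vector fields. So $\xi\mapsto Hd\alpha_\xi$ is a 1-cocycle with values in the
analytic 1-forms vanishing at $0$. Lemma \ref{lemma:Whitehead} with $W=V^*$, applied in
each degree, together with Lemma \ref{lemma:norm}, gives an analytic 1-form
$\beta=O(1)$ with $\cL_{X_\xi}\beta=Hd\alpha_\xi$. Put $\omega=d\beta$. Then
$d\,i_{X_\xi}\omega=d\cL_{X_\xi}\beta=d\alpha_\xi$, and therefore
$$
\alpha_\xi-i_{X_\xi}\omega=df_\xi
$$
for unique analytic functions $f_\xi=\xi+O(2)$, linear in $\xi$.
\medskip

{\it Step 2: a gauge transformation.} Write $\omega^\flat Y=i_Y\omega$. For $0\le t\le1$
the endomorphism $T_t=1-t\,\omega^\flat\#$ of $T^*V$ is the identity over $0$, hence
invertible on a fixed neighborhood of $0$. The map
$$
\#_t=\#\,T_t^{-1}=\#+t\,\#\omega^\flat\#+t^2\,\#\omega^\flat\#\omega^\flat\#+\cdots
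$$
is skew-symmetric, so it defines a bivector field $\Pi_t$, with $\Pi_0=\Pi$ and
$\Pi_t(0)=0$. Let $Y=\#\alpha$ and $Z=\#\gamma$. Since $\omega$ is closed,
$\cL_Yi_Z\omega-i_Z\,d\,i_Y\omega=i_{[Y,Z]}\omega$. Together with $\#_tT_t=\#$, this
gives
$$
[T_t\alpha,T_t\gamma]_{\Pi_t}
=\cL_Y(\gamma-t\,i_Z\omega)-i_Z\,d(\alpha-t\,i_Y\omega)=T_t[\alpha,\gamma]_\Pi .
$$
It follows that $\#_t$ preserves brackets, so $\Pi_t$ is Poisson. Moreover
$T_1\alpha_\xi=df_\xi$, so (\ref{eqn:forms}) becomes $\#_1df_\xi=X_\xi$ and
$d\{f_\xi,f_\eta\}_{\Pi_1}=df_{[\xi,\eta]}$. As $\{f_\xi,f_\eta\}_{\Pi_1}$ and
$f_{[\xi,\eta]}$ both vanish at $0$, we conclude that
\begin{equation}
\label{eqn:gauged}
\{f_{x_i},f_{x_j}\}_{\Pi_1}=\sum_kc_{ij}^kf_{x_k},\qquad
\{f_{x_i},y_j\}_{\Pi_1}=\sum_ka_{ij}^ky_k .
\end{equation}

{\it Step 3: Moser's method.} Let $Y_t=\#_t\beta$. For every 1-form $\gamma$,
$$
(\cL_{Y_t}\#_t)\gamma=[Y_t,\#_t\gamma]-\#_t\cL_{Y_t}\gamma
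=\#_t\big([\beta,\gamma]_{\Pi_t}-\cL_{Y_t}\gamma\big)=-\#_t\omega^\flat\#_t\gamma .
$$
On the other hand $\frac{d}{dt}\#_t=\#_t\omega^\flat\#_t$. Thus
$\frac{d}{dt}\Pi_t+\cL_{Y_t}\Pi_t=0$. Since $Y_t=O(2)$, its flow $\psi_t$ exists near $0$
for $0\le t\le1$, is analytic, and is tangent to the identity. It satisfies
$\psi_1^*\Pi_1=\Pi$. By (\ref{eqn:gauged}), the coordinates
$$
x_i^\infty=f_{x_i}\circ\psi_1,\qquad y_j^\infty=y_j\circ\psi_1
$$
satisfy the first two lines of (\ref{eqn:normal}). They differ from the original
coordinates by $O(2)$, which gives the third line. This proves Theorem
\ref{thm:Poisson}. \hfill$\square$

\section{Lie algebroids}
\label{section:algebroid}

To prove Theorem \ref{thm:algebroid}, take the coordinates and the sections $s_\xi$ of
Proposition \ref{prop:main}. Only the sections $v_j^\infty$ are missing, and they solve a
linear problem. By (\ref{eqn:bracket}), for every section $t$,
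$$
[s_\xi,t]_A=X_\xi t+[\xi,t]+B_\xi t,
$$
where $B_\xi$ is an analytic $\operatorname{End}(\fL)$-valued function vanishing at $0$.
We look for a series $v$ with values in $W=\operatorname{Hom}(\fr,\fL)$, whose constant
term is the inclusion, such that
\begin{equation}
\label{eqn:v}
[s_\xi,v(p)]_A=v([\xi,p])\qquad(\xi\in\fg,\ p\in\fr).
\end{equation}
This is the equation $\delta v+Bv=0$, and it holds in degree $0$.

Since $\xi\mapsto s_\xi$ is a homomorphism, adding $B_\xi$ to the action of $\xi$ on
$W$-valued series gives another representation of $\fg$. For any $v$, the cochain
$\delta v+Bv$ is a coboundary, hence a cocycle, for that representation. Because
$B=O(1)$, its term of lowest degree is a cocycle for $\delta$. So we can solve
$\delta v^{(l)}=-(Bv^{<l})^{(l)}$ for $l=1,2,\dots$ in turn, using Lemma
\ref{lemma:Whitehead}. By Lemma \ref{lemma:norm} there is a constant $C$ such that, for
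all small $r$ and all $l$,
$$
\|v^{\le l}\|_r\le\|v^{(0)}\|+D\,\|Bv^{<l}\|_r\le\|v^{(0)}\|+Cr\,\|v^{<l}\|_r .
$$
If $Cr\le1/2$, induction gives $\|v\|_r\le2\|v^{(0)}\|$, so $v$ is analytic.

Finally, choose bases $(\xi_i)$ of $\fg$ and $(p_j)$ of $\fr$, and put
$s_i^\infty=s_{\xi_i}$, $v_j^\infty=v(p_j)$. Their values at $0$ form a basis of $\fL$,
so they form a basis of sections near $0$. The relations of Theorem \ref{thm:algebroid}
are those of Proposition \ref{prop:main} and (\ref{eqn:v}). \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AlMe}
A. Alekseev, E. Meinrenken, {\it Ginzburg--Weinstein via Gelfand--Zeitlin},
J. Differential Geom. 76 (2007), 1--34.

\bibitem{BBEM}
B. Beauzamy, E. Bombieri, P. Enflo, H.L. Montgomery, {\it Products of polynomials in
many variables}, J. Number Theory 36 (1990), 219--245.

\bibitem{BKS}
M. Bojowald, A. Kotov, T. Strobl, {\it Lie algebroid morphisms, Poisson sigma models,
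and off-shell closed gauge symmetries}, J. Geom. Phys. 54 (2005), 400--426.

\bibitem{Conn}
J.F. Conn, {\it Normal forms for analytic Poisson structures}, Ann. of Math. (2) 119
(1984), 577--601; correction, ibid. 125 (1987), 433--436.

\bibitem{CrFe}
M. Crainic, R.L. Fernandes, {\it A geometric approach to Conn's linearization theorem},
Ann. of Math. (2) 173 (2011), 1121--1139.

\bibitem{DuZu}
J.-P. Dufour, Nguyen Tien Zung, Poisson structures and their normal forms, Progress in
Mathematics 242, Birkh\"auser, 2005.

\bibitem{FeMo}
R.L. Fernandes, Ph. Monnier, {\it Linearization of Poisson brackets}, Lett. Math. Phys.
69 (2004), 89--114.

\bibitem{KNS}
K. Kodaira, L. Nirenberg, D.C. Spencer, {\it On the existence of deformations of complex
analytic structures}, Ann. of Math. (2) 68 (1958), 450--459.

\bibitem{LoSt}
E. Lombardi, L. Stolovitch, {\it Normal forms of analytic perturbations of
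quasihomogeneous vector fields: rigidity, invariant analytic sets and exponentially small
approximation}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 43 (2010), 659--718.

\bibitem{MoZu}
Ph. Monnier, Nguyen Tien Zung, {\it Levi decomposition for smooth Poisson structures},
J. Differential Geom. 68 (2004), 347--395.

\bibitem{SeWe}
P. \v{S}evera, A. Weinstein, {\it Poisson geometry with a 3-form background}, Progr.
Theoret. Phys. Suppl. 144 (2001), 145--154.

\bibitem{Wade}
A. Wade, {\it Normalisation formelle de structures de Poisson}, C. R. Acad. Sci. Paris
S\'er. I Math. 324 (1997), 531--536.

\bibitem{Weinstein-local}
A. Weinstein, {\it The local structure of Poisson manifolds}, J. Differential Geom. 18
(1983), 523--557.

\bibitem{Weinstein-algebroid}
A. Weinstein, {\it Linearization problems for Lie algebroids and Lie groupoids}, Lett.
Math. Phys. 52 (2000), 93--102.

\bibitem{Zung-geometric}
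Nguyen Tien Zung, {\it A geometric proof of Conn's linearization theorem for analytic
Poisson structures}, preprint math/0207263 (2002).

\bibitem{Zung-Levi}
Nguyen Tien Zung, {\it Levi decomposition of analytic Poisson structures and Lie
algebroids}, Topology 42 (2003), 1403--1420.

\end{thebibliography}

\end{document}
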